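\documentclass[a4paper,11pt]{article}

\usepackage{geometry,enumerate,amsmath,amssymb,latexsym}
\newtheorem{example}{Example}[section]
\newtheorem{definition}[example]{Definition}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newenvironment{proof}{\noindent{\bf Proof }}{\hfill$\Box$\par\medskip}

\newcommand{\V}{\mathcal{V}}
\newcommand{\cmp}{\mathbin{\#}}
\newcommand{\Pb}{\overline{P}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\Ar}{Ar}
\def\leq{\leqslant}
\def\geq{\geqslant}

\begin{document}

\title{Tensor products of $\omega$-categories:\\
the universality of the commutative square}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every weak $\omega$-category is shown to be an iterated hom-category in the
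Gray tensor product of two strict ones, of which one is the commutative
square. Similarly every finitely presented strict $\omega$-category occurs in
the strict tensor product of two finite ones, and such a product can have an
unsolvable word problem.
\end{abstract}

\tableofcontents

\section*{Introduction}

The cubical description of strict $\omega$-categories given by Al-Agl, Brown
and Steiner \cite{ABS} leads directly to a monoidal closed structure, whose
internal homs are made of lax transformations. Its product, now called the
Gray tensor product, has a short presentation by generators and relations. It
is much harder to say what the cells of a tensor product are, and the
difficulty of an explicit globular description is already pointed out in
\cite[Section 10]{ABS}. The product has since been extended to weak
$\omega$-categories, by which we mean $(\infty,\infty)$-categories. This
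raises a second problem: how far from strict can the weak tensor product of
two strict $\omega$-categories be?

We treat both problems by one calculation. Let $Q$ be the commutative square,
a poset with four elements. To a diagram $G$ of strict $\omega$-categories,
indexed by a poset, we attach a strict $\omega$-category $X$, and we construct
a natural fully faithful functor
$$\colim G\longrightarrow (X\otimes Q)(a,b),$$
where $a$ and $b$ are parallel $1$-cells (Theorem~\ref{main}). The colimit
and the tensor product may be both strict or both weak. In the weak case it
follows that \emph{every weak $\omega$-category is an iterated hom-category of
$X\otimes Q$ for some strict $X$} (Theorem~\ref{weak}). Thus no class lying
between the strict and the weak $\omega$-categories, other than the whole, is
closed under weak tensor products and hom-categories. In the strict case it
follows that there is a finite $3$-category $X$ for which \emph{equality of
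$3$-cells in $X\otimes Q$ is undecidable} (Theorem~\ref{word}). So there can
be no computable normal form for the cells of a tensor product, even when both
factors are finite.

The idea is as follows. The $\omega$-category $X$ contains the indexing poset
$P$, a family of cells ending in $P$ which records $G$, and a constant family
of cells starting in $P$. Composition in $X$ of a cell from the first family
with one from the second forgets $G$. In $X\otimes Q$, however, the two cells
can be placed at the two incomparable vertices of $Q$. Their composite then
cannot be evaluated in $X$, although arrows of $P$ can still be passed from
one to the other across the diagonal. What remains is the coend of the two
families over $P$, which is the colimit of $G$. Sections 1--3 contain the
tools, Sections 4--6 the calculation, and Sections 7 and 8 the consequences.

The tensor product goes back to Gray \cite{Gr} for $2$-categories and to Brown
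and Higgins \cite{BH} for $\omega$-groupoids. For strict $\omega$-categories
there are constructions in \cite{AS,Cr,ABS}, and by means of chain complexes
in \cite{Ste,AM}. In some cases its cells are well understood. The version for
$2$-categories with invertible interchange cells has a simple description
\cite{BG}. Products of free $\omega$-categories are free \cite{AL}, and Makkai
\cite{Mak} solved the word problem for free $\omega$-categories. An earlier
undecidability theorem for a universal construction on higher categories is
that of Dawson, Par\'e and Pronk \cite{DPP}, on freely added adjoints.

Weak tensor products have been constructed by Verity \cite{Ve}, Campion
\cite{Ca2}, Loubaton \cite{Lo}, and Keidar and Neuhauser \cite{KN}. In this
setting the strict objects are the \emph{gaunt} $\omega$-categories, those
with no invertible cells except identities. The closest earlier result is
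Loubaton's theorem that $X\otimes[m]$ is gaunt whenever $X$ is gaunt
\cite[Section 2.3.3]{Lo}. It implies the same for the product of $X$ with a
lax square, so the commutativity of $Q$ is essential above. Masuda
\cite[Section 2.4]{Mas} records the question whether products of gaunt
$\omega$-categories are always gaunt. Our theorems give a negative answer for
both products.

For posets as second factors we obtain a complete alternative between
Loubaton's behaviour and that of $Q$ (Theorem~\ref{posets}). We have no such
classification for other second factors, and we compute only part of
$X\otimes Q$. Nor does Theorem~\ref{weak} give a new definition of weak
$\omega$-category, since the product in it is formed in the weak theory.

\section{Strict and weak $\omega$-categories}

As in \cite{ABS}, the $p$-source and $p$-target of a cell $x$ in a strict
$\omega$-category are $d^-_px$ and $d^+_px$, and $x\cmp_p y$ is defined when
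$d^+_px=d^-_py$. We write $[n]$ for the poset $0<1<\cdots<n$. The
\emph{suspension} $\Sigma T$ has two objects, has $T$ as the hom-category from
the first to the second, and has no other non-identity cells. The globes and
their boundaries are $D_n=\Sigma^n[0]$ and $\partial D_n=\Sigma^n\emptyset$.
We write $\Theta$ for Joyal's category of globular pasting schemes.

\begin{definition}{\em Throughout the paper $\V$ denotes either the ordinary
category of strict $\omega$-categories (the \emph{strict case}), or the
$\infty$-category of complete Segal presheaves of spaces on $\Theta$ (the
\emph{weak case}). The objects of the latter are called \emph{weak
$\omega$-categories}.}
\end{definition}

Sections 1--6 apply to both cases. Colimits are taken in $\V$ unless we say
otherwise. In the strict case `space' means set and `equivalence' means
isomorphism. A diagram is \emph{contractible} if its indexing category has
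contractible nerve. A functor which preserves the initial object and colimits
of contractible diagrams preserves all colimits, since an initial object can
be adjoined to any diagram.

We use the following standard facts.

\begin{enumerate}[(V1)]
\item $\V$ is the localisation of presheaves of spaces on $\Theta$ at the
spine inclusions and, in the weak case, at the maps
$\Sigma^k\mathrm{Iso}\to D_k$, where $\mathrm{Iso}$ is the free isomorphism
\cite{Be,Re}. The gaunt $\omega$-categories form a full subcategory which is
closed under limits \cite{BSP}. The left adjoint from globular spaces to $\V$
sends a globular set $K$ to the free strict $\omega$-category $F(K)$
\cite{CH}.

\item $\V$ is cartesian closed, and its objects are the categories enriched in
$\V$, taken to be complete in the weak case \cite{GH,Go}. An enriched category
with a given set $O$ of objects is a $\V$-valued presheaf on the strings
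$(x_0,\ldots,x_k)$ in $O$ such that
$$A(x_0,\ldots,x_k)\simeq A(x_0,x_1)\times\cdots\times A(x_{k-1},x_k).$$
It determines an object of $\V$ with the same hom-categories, and for fixed
$O$ this construction preserves colimits of contractible diagrams.

\item The category of enriched functors $A\to\V$ takes colimits in $A$ to
limits. The Yoneda lemma and the usual formula for left Kan extensions hold
for these functors \cite{Hi}.
\end{enumerate}

From now on a \emph{category} means a gaunt ordinary category. If $K$ is a
category, and $M$ and $M'$ are a covariant and a contravariant functor from
$K$ to $\V$, then the coend $\int^{k\in K}M(k)\times M'(k)$ is the colimit of
the simplicial object
\begin{equation}\label{bar}
[n]\longmapsto\coprod_{k_0\to\cdots\to k_n}M(k_0)\times M'(k_n).
\end{equation}
For $1$-cells $a,b\colon x\to y$ of $A$ we abbreviate $A(x,y)(a,b)$ to
$A(a,b)$ and call it a \emph{twofold hom-category} of $A$. Its hom-categories
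are the \emph{threefold hom-categories} of $A$.

We next recall the tensor product. By a \emph{complex} we mean the free
$\omega$-category associated to an augmented directed complex with a finite,
unital, strongly loop-free basis \cite{Ste}. Complexes are gaunt, they include
the objects of $\Theta$, and they are closed under subcomplexes. The following
result is in \cite{Ste,AM} in the strict case. In the weak case it comes from
the construction in \cite{Ca2} and from \cite[Theorem C]{Ca1}.

\begin{theorem}\label{tensor} There is a monoidal structure $\otimes$ on $\V$
with unit $[0]$ which preserves colimits in each variable. On complexes it
agrees naturally with the strict tensor product, and the product of two
complexes is the complex generated by the products $x\otimes y$ of their
generators. A complex which is the union of two subcomplexes is their push-out
in $\V$ over their intersection.
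\end{theorem}

We need two instances of the boundary formula \cite[Theorem 1.7]{ABS}. Let
$g\colon q\to q'$ be a generating arrow in the second factor. If
$u\colon x\to x'$ is a generating arrow in the first factor then there is a
$2$-cell
$$u\otimes g\colon(x\otimes g)\cmp_0(u\otimes q')\Longrightarrow
(u\otimes q)\cmp_0(x'\otimes g),$$
which we call a \emph{crossing}. If $e$ is a generator of dimension at least
$2$ in an object of $\Theta$ then, apart from crossings and cells of lower
dimension,
\begin{equation}\label{bdry}
d^-_2(e\otimes g)\ \text{consists of}\ d^-_2e\otimes q,\qquad
d^+_2(e\otimes g)\ \text{consists of}\ d^+_2e\otimes q'.
\end{equation}

Finally, for a poset $I$ let $I_{\leq y}$ and $I_{\geq y}$ be the subposets
below and above $y$, and let $\Ar(I)$ be the set of pairs $(y,z)$ with
$y\leq z$, ordered componentwise. The Grothendieck construction on a diagram
of categories is its lax colimit. This is classical in the strict case and is
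\cite[Theorem 7.4]{GHN} in the weak case. In particular the evident maps are
equivalences
\begin{equation}\label{lax}
\int^{y\in I}I_{\leq y}\simeq I,\qquad
\int^{y\in I}I_{\geq y}\simeq I,\qquad
\int^{y\in I}I_{\leq y}\times I_{\geq y}\simeq\Ar(I).
\end{equation}

\section{Colimits and hom-categories}

In this section we give three rules for computing parts of a colimit. The
first allows cells to be discarded.

\begin{definition}{\em A sub-$\omega$-category $B'$ of a gaunt
$\omega$-category $B$ is \emph{closed} if $x\cmp_p y\in B'$ implies that
$x,y\in B'$. The \emph{restriction} to $B'$ of an object $A\to B$ of $\V$ over
$B$ is the pull-back $A\times_BB'$.}
\end{definition}

For example, every interval in a poset is closed, and in particular so is
every single object. The inclusion of a closed sub-$\omega$-category is a
discrete Conduch\'e functor in the sense of Guetta \cite{Gu}, and the weak
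case of the next result is contained in a theorem of Loubaton
\cite[Section 2.2]{Lo}. We give a proof which covers both cases.

\begin{proposition}\label{restrict} Restriction to a closed
sub-$\omega$-category preserves colimits.
\end{proposition}

\begin{proof}Restriction preserves colimits of presheaves over $B$, and it
takes objects of $\V$ to objects of $\V$. By (V1) it is enough to show that
the restriction of a spine inclusion over $B$, and in the weak case of a map
$\Sigma^k\mathrm{Iso}\to D_k$ over $B$, is inverted by the localisation.

Let $F(K)$ be an object of $\Theta$ over $B$, and let $K'$ be the globular
subset of $K$ which maps into $B'$. Since $B'$ is closed, the restriction of
$F(K)$ is $F(K')$. The spine is the colimit of the globes $D\subseteq K$, so
its restriction is the colimit of the presheaves $F(K'\cap D)$. Now $K'$ is
the colimit of the $K'\cap D$ in globular spaces. By (V1), $F(K')$ is the
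colimit of the $F(K'\cap D)$ in $\V$, as required.

The restriction of a globe $D_k$ is either $D_k$ itself or is contained in
$\partial D_k$. The restriction of $\Sigma^k\mathrm{Iso}\to D_k$ is
accordingly the same map or an isomorphism.
\end{proof}

The second rule concerns fully faithful functors. Versions of it are due to
Stanculescu \cite{Sta} for enriched categories and to Haine, Ramzi and
Steinebrunner \cite{HRS} for $\infty$-categories.

\begin{proposition}\label{ff} Let $K$ be a category, let $i\colon K\to A$ be
fully faithful, let $f\colon K\to A'$ be arbitrary, and let $D$ be the
push-out. Then $A'\to D$ is fully faithful, and for $x\in A$ and $x'\in A'$
composition gives equivalences
$$D(x',x)\simeq\int^{k}A'(x',fk)\times A(ik,x),\qquad
D(x,x')\simeq\int^{k}A(x,ik)\times A'(fk,x').$$
\end{proposition}

\begin{proof}By (V3), a functor $D\to\V$ is a pair $(N,N')$ of functors on $A$
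and $A'$ together with an equivalence $i^*N\simeq f^*N'$. Let
$M\colon A'\to\V$ be a functor. Since $i$ is fully faithful, left Kan
extension along $i$ satisfies $i^*i_!\simeq\mathrm{id}$, so that
$(i_!f^*M,M)$ is such a pair. By adjunction, maps from this pair to $(N,N')$
are the same as maps $M\to N'$. The pair is therefore the left Kan extension
of $M$ to $D$. For $M=A'(x',-)$ this extension is $D(x',-)$. Evaluation on
$A'$ shows that $A'\to D$ is fully faithful, and evaluation on $A$ gives the
first formula. The second formula is dual.
\end{proof}

By induction on $n$ we get the following result.

\begin{corollary}\label{zigzag} Let $D$ be the colimit of a diagram of fully
faithful functors
$$A_0\leftarrow K_1\to A_1\leftarrow\cdots\leftarrow K_n\to A_n,$$
where the $K_r$ are categories. Then each $A_r\to D$ is fully faithful. If
$x\in A_l$ and $y\in A_m$ with $l<m$ then
$$D(x,y)\simeq\int^{k_{l+1},\ldots,k_m}A_l(x,k_{l+1})\times
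A_{l+1}(k_{l+1},k_{l+2})\times\cdots\times A_m(k_m,y).$$
\end{corollary}

The third rule gives cases in which a hom-category of a colimit is the colimit
of the hom-categories. We name the elements of $Q$ so that $0<1<3$ and
$0<2<3$, with $1$ and $2$ incomparable.

\begin{proposition}\label{linear} In the following statements suppose that all
the given $\omega$-categories have sets of objects.

{\rm(i)} Let $(A_j)$ be a contractible diagram over $[1]$ whose maps are
equivalences on both fibres. Then
$(\colim A_j)(x,y)\simeq\colim A_j(x,y)$ for $x$ over $0$ and $y$ over $1$.

{\rm(ii)} Let $A_1\leftarrow A_0\to A_2$ be a diagram over $Q$ whose maps are
equivalences on the fibres over $0$ and $3$. Suppose that $A_0$ lies over
$\{0,3\}$ and that $A_q$ lies over $\{0,q,3\}$ for $q=1,2$. Then, for $x$ over
$0$ and $y$ over $3$, the hom-category from $x$ to $y$ in the push-out is the
push-out of $A_1(x,y)\leftarrow A_0(x,y)\to A_2(x,y)$.
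\end{proposition}

\begin{proof}In (ii) we first add the objects of $A_1$ over $1$ to $A_0$ and
$A_2$ as isolated objects, and similarly add the objects of $A_2$ over $2$ to
$A_0$ and $A_1$. This does not change the push-out. In both cases we now have
a contractible diagram with a fixed set of objects. By (V2) it is enough to
show that its colimit as a presheaf on strings is an enriched category, that
is, that
$$\colim_j\prod_rA_j(x_{r-1},x_r)\longrightarrow
\prod_r\colim_jA_j(x_{r-1},x_r)$$
is an equivalence for every string. If the image of the string in the base is
not monotone then both sides are empty. If at most one factor varies with $j$
then the claim holds because $\V$ is cartesian closed. This proves (i), and in
(ii) it leaves the monotone strings which meet the fibre over $1$ or over $2$.
Suppose that such a string meets the fibre over $1$. Then it avoids the fibre
over $2$ and has no step from $0$ to $3$. So $A_0\to A_2$ is an equivalence on
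each factor, and both sides are $\prod_rA_1(x_{r-1},x_r)$. The other case is
symmetrical.
\end{proof}

\section{The cylinder on a category}

We now describe $U\otimes[1]$ for a category $U$. Let $U[x,y]$ be the category
whose objects are the strings $x\to z\to y$ in $U$ and whose morphisms are the
arrows $z\to z'$ making both triangles commute. It is contravariant in $x$ and
covariant in $y$.

\begin{definition}{\em The $2$-category $\Cyl U$ consists of two copies of $U$
as full subcategories, called its \emph{ends}, with $U[x,y]$ as the
hom-category from $x$ in the first end to $y$ in the second. There are no
arrows from the second end to the first.}
\end{definition}

\begin{proposition}\label{cyl} There is a natural equivalence
$U\otimes[1]\simeq\Cyl U$.
\end{proposition}

\begin{proof}In the complex $[k]\otimes[1]$, a path from $(x,0)$ to $(y,1)$ is
determined by the point $z$ at which it changes ends, and the crossings freely
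generate the ordering of these points. So the result holds for $U=[k]$,
naturally in $[k]$. In general $U$ is the colimit of the diagram of all
$[k]\to U$, and it is enough to show that $\Cyl U$ is the colimit of the
corresponding $\Cyl[k]$ as a presheaf on $\Theta$.

Let $T\in\Theta$. Maps from $T$ to a $2$-category factor uniquely through a
$2$-dimensional object of $\Theta$, so we may suppose that $T$ has objects
$0,\ldots,n$ and that $T(r-1,r)=[n_r]$. A functor $T\to\Cyl U$ lies over a
monotone map $[n]\to[1]$. If this map is constant, the functor is a string of
$n$ arrows in $U$. If it jumps between $r-1$ and $r$, the functor is a string
of $n+n_r+1$ arrows in $U$. Hence $\Hom(T,\Cyl -)$ is a coproduct of functors
$\Hom([m],-)$. By the Yoneda lemma each of these takes the diagram of all
$[k]\to U$ to a colimit diagram of spaces.
\end{proof}

For a functor $M\colon U^{\mathrm{op}}\times U\to\V$ and objects $s,t$ of $U$,
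put
\begin{equation}\label{angle}
\langle M\rangle=\int^{y,z\in U}U[s,y]\times M(y,z)\times U[z,t].
\end{equation}
This preserves colimits in $M$. A functor $U\to Y$ gives such an $M$, namely
$M(y,z)=Y(y,z)$, and we then write $\langle Y\rangle$. Two applications of
Proposition~\ref{ff}, one for each cylinder, give the following result.

\begin{proposition}\label{double} Given a functor $U\to Y$, let
$$Z(Y)=\Cyl U\amalg_UY\amalg_U\Cyl U,$$
where $Y$ is attached to the second end of the first cylinder and to the first
end of the second cylinder. Then the hom-category of $Z(Y)$ from $s$ in the
first free end to $t$ in the second free end is naturally equivalent to
$\langle Y\rangle$.
\end{proposition}

\section{The $\omega$-category associated to a diagram}

Let $P$ be a poset with a least element $o$, and let $G$ be a functor from $P$
to gaunt $\omega$-categories. Let $\Pb$ be obtained from $P$ by adjoining a
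new least element $s$ and a new greatest element $t$, and put
$$I=P\cup\{t\},\qquad J=\{s\}\cup P.$$
We extend $G$ to $I$ by setting $G(t)=[0]$.

\begin{definition}\label{X}{\em The $\omega$-category $X=X(G)$ has the
elements of $\Pb$ as objects. For $p,p'\in P$ its hom-categories are
$$X(s,p)=\Sigma G(p),\quad X(p,p')=P(p,p'),\quad X(p,t)=[1],\quad
X(s,t)=\Sigma G(t)\times[1].$$
Also $X(s,s)=X(t,t)=[0]$, and the remaining hom-categories are empty. The
arrows of $P$ act on $X(s,-)$ by $\Sigma G$ and on $X(-,t)$ by identities. The
composition $X(s,p)\times X(p,t)\to X(s,t)$ is the product of
$\Sigma G(p)\to\Sigma G(t)$ with the identity of $[1]$.}
\end{definition}

This is a gaunt $\omega$-category, and it is functorial in $G$. It is finite
if $P$ and the $G(p)$ are finite, and it is an $(n+2)$-category if the $G(p)$
are $n$-categories. We call the two objects of each $\Sigma G(p)$ by the names
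$f_0,f_1$, and the two objects of each $X(p,t)$ by the names $h_0,h_1$.

\begin{example}{\em Let $P$ be a point and let $G=[0]$. Then $X(G)$ is the
object $S$ of $\Theta$ generated by two $\cmp_0$-composable $2$-cells
$$\alpha\colon f_0\Rightarrow f_1,\qquad\beta\colon h_0\Rightarrow h_1.$$
For general $G$ there is a functor $X(G)\to S$, obtained by collapsing $P$ and
all the $G(p)$ to points.}
\end{example}

We attach a closed sub-$\omega$-category $S_q$ of $S$ to each $q\in Q$. Let
$S_0=S_3$ consist of the cells of dimension at most $1$, let $S_1$ consist of
the cells not involving $\beta$, and let $S_2$ consist of the cells not
involving $\alpha$. For any $Y$ over $S$ we write $Y_q$ for the restriction of
$Y$ to $S_q$.

In particular $X_0$ is the underlying category of $X$, which we denote by $U$.
It has four arrows from $s$ to $t$, the composites $f_i\cmp_0h_j$. We will use
the following observation.
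\begin{quote}
$(*)$ A string of arrows in $U$ from $s$ to $t$ is the same thing as a pair
$(i,j)\in\{0,1\}^2$ together with a string in $\Pb$ from $s$ to $t$.
\end{quote}
Indeed $i$ is chosen at the step which leaves $s$, and $j$ is chosen at the
step which enters $t$.

\section{Weights and the restriction of $X\otimes Q$}

In $X\otimes Q$ there are $3$-cells which move a $2$-cell of $X$ from one
vertex of $Q$ to another. We will discard these, keeping the cells over
$\alpha$ at the vertex $1$ and the cells over $\beta$ at the vertex~$2$.

Let $N$ be the free commutative monoid on symbols $\alpha_q,\beta_q$ for
$q\in Q$. Give it the smallest preorder compatible with addition in which
$\alpha_q\leq\alpha_{q'}$ and $\beta_q\leq\beta_{q'}$ whenever $q\leq q'$ in
$Q$. Define the \emph{height} of an element to be the sum of its subscripts.
If $w\leq w'$ and $w\neq w'$ then $w'$ has greater height than $w$, so the
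preorder is a partial order.

Let $B$ be the $3$-category with one object and one $1$-cell whose twofold
hom-category is the poset $N$, with $\cmp_0$ and $\cmp_1$ given by addition.
It is gaunt. Let $N'$ be the submonoid generated by $\alpha_1$ and $\beta_2$,
and let $B'\subseteq B$ be the $2$-category whose $2$-cells are the elements
of~$N'$.

\begin{proposition}\label{weights} The sub-$\omega$-category $B'$ is closed in
$B$, and its inclusion is fully faithful on twofold hom-categories.
\end{proposition}

\begin{proof}The increase in height along a $3$-cell is additive under all
compositions, and it vanishes only for identities. So the factors of a member
of $B'$ have dimension at most $2$. If a sum lies in $N'$ then so do its
terms, and therefore $B'$ is closed. Comparable elements of $N$ have the same
number of $\alpha$'s and the same number of $\beta$'s, so comparable elements
of $N'$ are equal.
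\end{proof}

Let $L$ be a non-empty chain in $Q$. The complex $S\otimes L$ is
$3$-dimensional. By (\ref{bdry}) there is a unique functor $S\otimes L\to B$
which sends $\alpha\otimes q$ to $\alpha_q$, sends $\beta\otimes q$ to
$\beta_q$, and sends all crossings to $0$. These functors are compatible with
inclusions of chains, since the product of an arrow with a composite arrow is
a composite of crossings. There are push-outs in $\V$
\begin{equation}\label{Q}
Q=\{0,1,3\}\amalg_{\{0,3\}}\{0,2,3\},\qquad
\{0,q,3\}=\{0,q\}\amalg_{\{q\}}\{q,3\}\quad(q=1,2).
\end{equation}
From the first of them we get a functor $S\otimes Q\to B$. Thus $Y\otimes L$
lies over $B$ whenever $Y$ lies over $S$ and $L\subseteq Q$. We call the image
of a cell in $B$ its \emph{weight}, and we write $R(Y\otimes L)$ for the
restriction to $B'$.

\begin{proposition}\label{R} Let $Y$ be an object of $\V$ over $S$, and let
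$L$ be $Q$ or a non-empty chain in $Q$. Then $R(Y\otimes L)$ is the push-out
of
$$Y_0\otimes L\longleftarrow\coprod_{q\in L}Y_0\otimes\{q\}
\longrightarrow\coprod_{q\in L}Y_q\otimes\{q\}.$$
\end{proposition}

\begin{proof}Both $S_0\otimes L$ and the $S_q\otimes\{q\}$ map into $B'$, so
there is a natural map from the push-out to $R(Y\otimes L)$. By
Proposition~\ref{restrict}, its source and target preserve colimits in $Y$ and
preserve the push-outs (\ref{Q}) in $L$. We may therefore suppose that $Y$ is
a globe $D_k$ and that $L$ is a vertex or an arrow.

Let $\gamma$ be the image in $S$ of the top cell of $D_k$. If $\gamma$ has
dimension at most $1$ then $Y_q=Y$ for all $q$, and both sides are
$Y\otimes L$.

Otherwise $Y_0=\partial D_2$, and every generator $e$ of $D_k$ of dimension at
least $2$ maps to $\gamma$. The generators of $Y_0\otimes L$ have weights in
$B'$. The generator $e\otimes q$ has weight in $B'$ if and only if
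$\gamma\in S_q$, that is, if and only if $e\in Y_q$. If $g$ is the arrow of
$L$ then $e\otimes g$ does not have weight in $B'$, because by (\ref{bdry})
its $2$-source and $2$-target have different weights. Since $B'$ is closed,
$R(D_k\otimes L)$ is generated by the generators of $D_k\otimes L$ which it
contains. It is therefore the union of the subcomplexes $Y_0\otimes L$ and
$Y_q\otimes\{q\}$. By Theorem~\ref{tensor} this union is the stated push-out.
\end{proof}

We apply this to $X$. Let $H$ be the hom-category of $R(X\otimes Q)$ from
$(s,0)$ to $(t,3)$. In the notation (\ref{angle}) we have the following
description.

\begin{proposition}\label{H} The $\omega$-category $H$ is the push-out of
$$\langle X_1\rangle\longleftarrow U[s,t]\longrightarrow\langle X_2\rangle.$$
Each of these maps factors through the map $U[s,t]\to\langle U\rangle$ induced
by the inclusion of the long edge $[1]\to[2]$.
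\end{proposition}

\begin{proof}By Propositions \ref{R} and \ref{cyl} and by (\ref{Q}),
$R(X\otimes Q)$ is the push-out of
$$Z(X_1)\longleftarrow\Cyl U\longrightarrow Z(X_2).$$
Here $\Cyl U$ lies over $\{0,3\}$ and $Z(X_q)$ lies over $\{0,q,3\}$, and both
maps factor through $Z(U)\simeq U\otimes[2]$. By Proposition~\ref{restrict}
all the fibres over $0$ and $3$ are $U$, and the fibre of $Z(X_q)$ over $q$ is
$X_q$. The result follows from Propositions \ref{linear}(ii)
and~\ref{double}.
\end{proof}

\section{The natural embedding $\colim G\to(X\otimes Q)(a,b)$}

We will now break $H$ into pieces to which Corollary~\ref{zigzag} applies.
The diagram $G$ enters through only one kind of piece, which we treat first.
For an arbitrary functor $G\colon I\to\V$, put
$$\Lambda(G)=\int^{z\in I}\Sigma G(z)\times I_{\geq z}.$$
This lies over $[1]=\Sigma[0]$. By Proposition~\ref{restrict} and (\ref{lax})
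both its fibres are $I$. We write $z_0$ and $z_1$ for the two copies of an
element $z\in I$.

\begin{proposition}\label{Lambda} There is an equivalence
$\Lambda(G)(o_0,z_1)\simeq G(z)$, natural in $G$ and $z$.
\end{proposition}

\begin{proof}Write $(\Omega G)(z)$ for the left side. By
Proposition~\ref{linear}(i) the functor $\Sigma$ preserves colimits of
contractible diagrams. Hence so does $\Lambda$, and by the same proposition so
does $\Omega$. Since $\Omega\emptyset=\emptyset$, the functor $\Omega$
preserves all colimits. Now $G\simeq\int^yI(y,-)\times G(y)$ naturally in $G$.
It is therefore enough to treat $G=I(y,-)\times T$, naturally in $y\in I$ and
$T\in\V$.

For this $G$ the functor $\Sigma G$ is the push-out of
$$\Sigma\emptyset\longleftarrow I(y,-)\times\Sigma\emptyset
\longrightarrow I(y,-)\times\Sigma T,$$
because each $I(y,z)$ is empty or a point. So $\Lambda(G)$ is the colimit of
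the fully faithful functors
$$I\leftarrow I_{\geq y}\to\Sigma T\times I_{\geq y}\leftarrow I_{\geq y}\to I.$$
By Corollary~\ref{zigzag},
$$(\Omega G)(z)\simeq\int^{v,v'\in I_{\geq y}}
I(o,v)\times T\times I(v,v')\times I(v',z).$$
This is empty unless $y\leq z$. If $y\leq z$ then, by the Yoneda lemma, it is
equivalent to its term with $v=v'=z$, which is $T$.

For $y=o$ the functor $G$ is constant, $\Lambda(G)=\Sigma T\times I$, and
$\Omega G$ is naturally the constant functor $T$. The map $I(y,-)\to I(o,-)$
therefore gives a map $(\Omega G)(z)\to T$ which is natural in $y$, $z$ and
$T$. We have shown that it is an equivalence when $y\leq z$ and has empty
source otherwise. It thus identifies $(\Omega G)(z)$ with the subfunctor
$I(y,z)\times T$ of $T$.
\end{proof}

We return to the diagram $G$ of Section 4, and we put $E=\Ar(\Pb)$.

\begin{proposition}\label{pieces} {\rm(i)} The map
$U[s,t]\to\langle U\rangle$ is the coproduct of four copies, indexed by the
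pairs $(i,j)$, of the functor $\Pb\to E$ given by $y\mapsto(y,y)$.

{\rm(ii)} The $\omega$-category $\langle X_1\rangle$ is obtained from
$\langle U\rangle$ by attaching a copy of $\Lambda(G)$ for each $j$. Its two
fibres are attached to the copies $(0,j)$ and $(1,j)$ of $E$ by
$z\mapsto(s,z)$.

{\rm(iii)} The $\omega$-category $\langle X_2\rangle$ is obtained from
$\langle U\rangle$ by attaching a copy of $J\times[1]$ for each $i$. Its two
ends are attached to the copies $(i,0)$ and $(i,1)$ of $E$ by $y\mapsto(y,t)$.
\end{proposition}

\begin{proof}(i) By $(*)$, the category $U[s,t]$ consists of four copies of
$\Pb$. By the Yoneda lemma
$\langle U\rangle\simeq\int^{y\in U}U[s,y]\times U[y,t]$. By $(*)$ again, the
simplicial object (\ref{bar}) for this coend consists of four copies of the
one for $\int^{y\in\Pb}\Pb_{\leq y}\times\Pb_{\geq y}$. So $\langle U\rangle$
consists of four copies of $E$, by (\ref{lax}). The object $(y,z)$ is the path
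in $U\otimes[2]$ which traverses the first arrow of $[2]$ at $y$ and the
second at $z$. A path coming from the long edge traverses both at the same
point. This identifies the functor on objects, which is enough because its
target is a poset.

(ii) Let $M(y,z)$ be $X_1(s,z)$ when $y=s$ and $z\in I$, and let it be empty
otherwise. This is a subfunctor of $X_1(-,-)$. Let $M^0$ be the subfunctor of
$U(-,-)$ defined in the same way. Then $X_1(-,-)$ is the push-out of
$U(-,-)\leftarrow M^0\to M$, since at each pair $(y,z)$ either $M^0=U$ and
$M=X_1$, or else $M^0=M=\emptyset$ and $U=X_1$. Hence $\langle X_1\rangle$ is
the push-out of
$\langle U\rangle\leftarrow\langle M^0\rangle\to\langle M\rangle$.

Since $U(y,s)$ is empty for $y\neq s$ and $U[s,s]$ is a point, the Yoneda
lemma gives $\langle M\rangle\simeq\int^zM(s,z)\times U[z,t]$. In degree $n$
the simplicial object for this coend is the coproduct of the
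$X_1(s,z_0)\times U[z_n,t]$ over the strings $z_0\to\cdots\to z_n$ in $U$
which avoid $s$. The index $j$ is recorded in exactly one place: in
$X_1(s,t)=\Sigma G(t)\times\{h_0,h_1\}$ if $z_0=t$, in the string if
$z_0\neq t=z_n$, and in $U[z_n,t]$ if $z_n\neq t$. For each value of $j$ we
get the simplicial object defining $\Lambda(G)$. So $\langle M\rangle$
consists of two copies of $\Lambda(G)$, and in the same way
$\langle M^0\rangle$ consists of their four fibres. The map
$\langle M^0\rangle\to\langle U\rangle$ is $z\mapsto(s,z)$ on objects, and
this determines it.

(iii) We argue in the same way with the subfunctor which is $X_2(y,t)$ at the
pairs $(y,t)$ with $y\in J$. For each value of $i$ its coend is
$\int^{y\in J}J_{\leq y}\times[1]$, which is $J\times[1]$ by (\ref{lax}).
\end{proof}

Write $g_{qq'}$ for the arrow $q\to q'$ of $Q$. We define two $1$-cells of
$X\otimes Q$ from $(s,0)$ to $(t,3)$ by
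\begin{align*}
a&=(s\otimes g_{01})\cmp_0(f_0\otimes1)\cmp_0(o\otimes g_{13})
   \cmp_0(h_0\otimes3),\\
b&=\bigl((f_1\cmp_0h_1)\otimes0\bigr)\cmp_0(t\otimes g_{03}),
\end{align*}
where $f_i\colon s\to o$ and $h_j\colon o\to t$. We can now complete the
calculation.

\begin{theorem}\label{main} Let $P$ be a poset with a least element, and let
$G$ be a functor from $P$ to gaunt $\omega$-categories. Then there is a fully
faithful functor
$$\colim G\longrightarrow\bigl(X(G)\otimes Q\bigr)(a,b),$$
natural in $G$, where the colimit and the tensor product are taken in $\V$.
\end{theorem}

\begin{proof}Hom-categories commute with pull-backs. By
Proposition~\ref{weights}, $H(a,b)$ is therefore a full subcategory of
$(X\otimes Q)(a,b)$.

Let $W$ be the free category on the graph with vertices $(i,j)$ and with edges
$(0,j)\to(1,j)$ and $(i,0)\to(i,1)$. Propositions \ref{H} and \ref{pieces}
express $H$ as a colimit of pieces lying over $W$. Over each vertex there is a
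diagram $E\leftarrow\Pb\to E$, with one copy of $E$ coming from
$\langle X_1\rangle$ and the other from $\langle X_2\rangle$. Over each edge
there is a copy of $\Lambda(G)$ or of $J\times[1]$.

The path $(0,0)\to(1,0)\to(1,1)$ generates a closed subcategory of $W$. Let
$H'$ be the restriction of $H$ to it. The pieces over the other two edges
restrict to single fibres, which are the parts along which they are attached,
so they contribute nothing. By Proposition~\ref{restrict}, $H'$ is the colimit
of
\begin{multline*}
E\leftarrow\Pb\to E\leftarrow I\to\Lambda(G)\leftarrow I\to E
\leftarrow\Pb\to E\\
\leftarrow J\to J\times[1]\leftarrow J\to E\leftarrow\Pb\to E,
\end{multline*}
and all these functors are fully faithful. The object $a$ is $o_0$ in
$\Lambda(G)$, and $b$ is $(t,t)$ in the last copy of $E$ but one. Since
$H'(a,b)$ is the part of $H(a,b)$ lying over one of the two arrows
$(0,0)\to(1,1)$ of $W$, it is a full subcategory of $H(a,b)$.

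By Corollary~\ref{zigzag} and Proposition~\ref{Lambda}, $H'(a,b)$ is the coend
over $z\in I$, $y\in\Pb$ and $v,v'\in J$ of
$$G(z)\times E\bigl((s,z),(y,y)\bigr)\times E\bigl((y,y),(v,t)\bigr)
\times J(v,v')\times E\bigl((v',t),(t,t)\bigr).$$
The second factor is $\Pb(z,y)$, the third is $\Pb(y,v)$, and the last is a
point. Applying the Yoneda lemma in $y$ and in $v$, we get
$$H'(a,b)\simeq\colim_{v'\in J}\int^{z\in I}G(z)\times\Pb(z,v').$$
The inner coend is $G(v')$ for $v'\in P$, and it is empty for $v'=s$. Hence
$H'(a,b)$ is the colimit of $G$ over $P$. Every step is natural in $G$.
\end{proof}

\section{Weak $\omega$-categories as hom-categories}

In this section we are in the weak case. Colimits of gaunt $\omega$-categories
are then arbitrary, and Theorem~\ref{main} has the following consequence.

\begin{theorem}\label{weak} Every weak $\omega$-category $C$ is equivalent to
a threefold hom-category of $X\otimes Q$ for some gaunt strict
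$\omega$-category $X$. If $C$ is an $(\infty,n)$-category then $X$ can be
chosen to be an $(n+3)$-category. If $C$ is the colimit of a diagram in
$\Theta$ indexed by a finite simplicial set then $X$ can be chosen to be
finite.
\end{theorem}

\begin{proof}By (V1), $C$ is the colimit of a diagram in $\Theta$. If $C$ is
an $(\infty,n)$-category then the objects in the diagram can be taken to have
dimension at most $n$. Every simplicial set receives a cofinal map from a
poset, which can be taken to be finite if the simplicial set is finite
\cite[Proposition 4.2.3.14 and the variants following it]{Lu}. Since $\Theta$
is an ordinary category, $C$ is therefore the colimit of an ordinary functor
$G$ from a poset to $\Theta$.

Adjoin a least element $o$ to the poset and put $G(o)=\emptyset$. The colimit
is unchanged and the diagram is now contractible, so that
$\colim\Sigma G\simeq\Sigma C$. Let $X=X(\Sigma G)$. By Theorem~\ref{main},
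$\Sigma C$ is a full subcategory of $(X\otimes Q)(a,b)$, and $C$ is the
hom-category between its two objects. The statements about dimension and
finiteness follow from Definition~\ref{X}.
\end{proof}

\begin{corollary} Suppose that a class of weak $\omega$-categories contains
the gaunt ones and is closed under equivalence, tensor products and passage to
hom-categories. Then it contains all weak $\omega$-categories.
\end{corollary}

There is no bound on the weakness of a product even for finite factors of low
dimension.

\begin{example}{\em Let $P$ be obtained from a finite poset $P'$ by adjoining
a least element $o$. Put $G(o)=\emptyset$ and $G(p)=[0]$ for $p\in P'$. Then
$X(G)$ is a finite $2$-category whose hom-categories are posets, and
$\colim G$ is the classifying space of $P'$. Thus every finite homotopy type
is a union of components of a space of $2$-cells in the product of a finite
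gaunt $2$-category with $Q$. There is a poset with six elements whose nerve is
an octahedron, so the sphere $S^2$ arises from a $2$-category with nine
objects.}
\end{example}

We can also determine which posets behave like $Q$.

\begin{theorem}\label{posets} Let $Y$ be a poset.

{\rm(i)} If every interval of $Y$ is totally ordered then $X\otimes Y$ is
gaunt for every gaunt $X$.

{\rm(ii)} Otherwise every weak $\omega$-category is a retract of a threefold
hom-category of $X\otimes Y$ for some gaunt $X$.
\end{theorem}

\begin{proof}(i) Let $Y'$ be an interval of $Y$, and denote restriction to
$Y'$ by a prime. If $L$ lies over $Y$ then so does $X\otimes L$, and there is
a natural map $X\otimes L'\to(X\otimes L)'$. Both sides preserve colimits in
$X$ and in $L$, by Proposition~\ref{restrict}. The map is an equivalence when
$X$ is a globe and $L$ is $[0]$ or $[1]$, because the fibres of
$D_k\otimes[1]$ over $[1]$ are copies of $D_k$. Hence
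$(X\otimes Y)'\simeq X\otimes Y'$.

Now $Y'$ is a filtered union of finite chains, and $X\otimes[m]$ is gaunt by
Loubaton's theorem \cite[Section 2.3.3]{Lo}. So $X\otimes Y'$ is gaunt. Every
functor from an object $T$ of $\Theta$ to $Y$ lands in an interval. The space
of maps $T\to X\otimes Y$ therefore has discrete fibres over the set
$\Hom(T,Y)$, and is discrete. This says that $X\otimes Y$ is gaunt.

(ii) Choose incomparable elements $y_1,y_2$ lying between elements $y_0$ and
$y_3$. The map $Q\to Y$ given by $q\mapsto y_q$ has a retraction, which sends
$y$ to the join of those $q\in\{1,2\}$ with $y_q\leq y$. So $X\otimes Q$ is a
retract of $X\otimes Y$, and the result follows from Theorem~\ref{weak}.
\end{proof}

\section{The word problem for strict tensor products}

We now turn to the strict case, so that $\otimes$ is the product of
\cite[Section 10]{ABS}. A \emph{finite presentation} of a strict
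$\omega$-category consists of finitely many generators, each with a bound on
its dimension, and finitely many equations between formulae built from them by
the operations $d^\pm_p$ and $\cmp_p$. The composites occurring in the
equations are required to be defined.

\begin{theorem}\label{strict} Every strict $\omega$-category $C$ is isomorphic
to a threefold hom-category of $X\otimes Q$ for some gaunt $\omega$-category
$X$. If $C$ is finitely presented then $X$ can be chosen to be finite.
\end{theorem}

\begin{proof}By (V1), $C$ is the colimit of a diagram in $\Theta$. We claim
that the diagram can be taken to have finitely many objects and arrows when
$C$ is finitely presented. Let $n$ bound the dimensions of the generators. By
introducing a name for every subformula we may suppose that all the equations,
including the dimension bounds, have the form $x=d^\pm_py$ or $x=y\cmp_pz$.
Take a copy of $D_n$ for each name. For an equation of the first kind take the
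map from the copy $x$ to the copy $y$ which picks out $d^\pm_py$. For an
equation of the second kind take the object of $\Theta$ generated by two
$\cmp_p$-composable $n$-cells, with the maps to it from the copies $x$, $y$
and $z$. A cocone on this diagram is a solution of the equations, which proves
the claim.

The colimit is the coequaliser of two maps $A\to A'$, where $A$ and $A'$ are
coproducts of objects of $\Theta$, indexed by the arrows and by the objects of
the diagram. It is therefore the push-out of
$$A\longleftarrow A\amalg A\longrightarrow A'.$$
This is a diagram $G$ of gaunt $\omega$-categories on a poset with a least
element, and they are finite when $C$ is finitely presented. As in
Theorem~\ref{weak}, we take $X=X(\Sigma G)$.
\end{proof}

A tensor product of finite $\omega$-categories is finitely presented, because
$\otimes$ preserves colimits and products of globes are finitely presented.
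Its \emph{word problem} is to decide whether two well-defined formulae in the
generators represent the same cell. The tensor product of strict
$3$-categories is obtained from that of $\omega$-categories by identifying the
source and target of each $4$-cell and discarding the higher cells \cite{AM}.

\begin{theorem}\label{word} For every finitely presented monoid $M$ there is a
finite gaunt $3$-category $X$, and a $2$-cell $c$ of $X\otimes Q$, such that
the $3$-cells from $c$ to $c$ form a monoid isomorphic to $M$. In particular
there is a finite $3$-category $X$ such that $X\otimes Q$ has an unsolvable
word problem. The same statements hold for the tensor product of
$3$-categories.
\end{theorem}

\begin{proof}Regard $M$ as an $\omega$-category with one object. The proof of
Theorem~\ref{strict}, with $n=1$, expresses it as the push-out of a diagram
$G$ of finite posets. Then $X=X(G)$ is a finite gaunt $3$-category. By
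Theorem~\ref{main} there is an object $c$ of $(X\otimes Q)(a,b)$ whose
$\omega$-category of endomorphisms is the set $M$, with $\cmp_2$ as its
multiplication. There are no non-identity $4$-cells between these $3$-cells,
so they remain distinct in the tensor product of $3$-categories.

By the theorem of Markov and Post \cite{Po} we can choose $M$ to have an
unsolvable word problem. Fix a formula for the $3$-cell corresponding to each
of its finitely many generators. Composing these formulae by $\cmp_2$ reduces
the word problem for $M$ to that for $X\otimes Q$.
\end{proof}

Finally, the naturality in Theorem~\ref{main} shows that the tensor product
does not preserve inclusions.

\begin{example}{\em Consider the inclusion of diagrams
$$G=\bigl([0]\leftarrow\emptyset\to[0]\bigr)\ \subseteq\
G'=\bigl([0]\leftarrow[0]\to[0]\bigr).$$
It gives an inclusion $X(G)\subseteq X(G')$ of finite $2$-categories with five
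objects. The colimit of $G$ has two objects and the colimit of $G'$ is a
point. Hence $X(G)\otimes Q\to X(G')\otimes Q$ identifies two distinct
parallel $2$-cells. This holds in the weak case as well.}
\end{example}

\end{document}
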